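\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\der}{\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The area formula for curves in graded groups]
{A short proof of the area formula for curves in graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, coordinate-free proof of the area formula for the spherical
Hausdorff measure of $C^1$ curves in graded groups, and of the blow-up and
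negligibility theorems of Korte and Magnani. All three follow from one estimate,
obtained by dilating the velocity of the curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gromov's formula \cite[0.6.B]{Gr} reads the Hausdorff dimension of a submanifold of a
Carnot--Carath\'eodory space from the position of its tangent spaces. In a graded
group $\G$ this position is recorded by the pointwise degree $d_\Sigma(x)$ of the
submanifold $\Sigma$, whose maximum $q$ is the degree of $\Sigma$. Magnani and Vittone
\cite{MV} approached the computation of the corresponding spherical measure in two
steps: blow up $\Sigma$ at the points of degree $q$, and show that the other points are
negligible. Negligibility is known, for example, for $C^{1,1}$ submanifolds of step two
groups \cite{Mag10} and of the Engel group \cite{LM}, and for transversal $C^1$
submanifolds \cite{MTV}.

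Korte and Magnani \cite{KM} carried out both steps for $C^1$ curves in every graded
group. The purpose of this note is to give a simpler proof of their results. Throughout,
$\G$ is a graded group with an arbitrary homogeneous distance, $\Sigma\subset\G$ is an
embedded one-dimensional $C^1$ submanifold of degree $q$, and $\tilde\mu_1$ is the
length measure on $\Sigma$ of an arbitrary Riemannian metric $\tilde g$ on $\G$.

\begin{The}[Negligibility]\label{negl}
We have $\cH^q\big(\{x\in\Sigma: d_\Sigma(x)<q\}\big)=0$.
\end{The}

The second result involves the component $\tau^q_\Sigma$ of degree $q$ of the unit
tangent vector and the metric factor $\theta$. Both are defined in Section~\ref{defs}.

\begin{The}[Blow-up]\label{blow}
If $x\in\Sigma$ and $d_\Sigma(x)=q$, then
\begin{equation}\label{density}
\lim_{r\to0^+}\frac{\tilde\mu_1(\Sigma\cap B_{x,r})}{r^q}
=\frac{\theta(\tau^q_\Sigma(x))}{|\tau^q_\Sigma(x)|}\,.
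\end{equation}
\end{The}

In the area formula one has to specify where the covering balls are centered. We write
$\cS^q_\Sigma$ for the spherical measure built from balls centered on $\Sigma$, and
$\cS^q$ for the one built from all balls of $\G$. The latter requires the spherical
factor $\beta\ge\theta$ of Definition~\ref{factors}.

\begin{The}[Area formula]\label{area}
For every Borel set $A\subset\Sigma$ we have
\begin{align}
\int_A\theta(\tau^q_\Sigma)\,d\cS^q_\Sigma&=\int_A|\tau^q_\Sigma|\,d\tilde\mu_1,\label{areaS}\\
\int_A\beta(\tau^q_\Sigma)\,d\cS^q&=\int_A|\tau^q_\Sigma|\,d\tilde\mu_1.\label{areaG}
\end{align}
\end{The}

The area formula of \cite{KM} is stated with the factor $\theta$. If its spherical
measure is taken in the metric space $\Sigma$, then it is \eqref{areaS}. If all centers
are allowed, then it is \eqref{areaG} whenever $\beta=\theta$ along $\Sigma$, and it can
be false otherwise, see Example~\ref{example}. So Theorem~\ref{area} covers both
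readings. The difference between the two factors was discovered by Magnani
\cite{Mag15}, who proved \eqref{areaG} in \cite{Mag19}.

The proof in \cite{KM} estimates the graded coordinates of the curve by two inductions,
one at points of degree $q$ and one at points of lower degree. Both use the polynomial
form of the left invariant vector fields, and the first also uses an algebraic lemma
from \cite{MV}. Federer's density theorems then give the conclusion. The proof in
\cite{Mag19} combines a local expansion in coordinates, the computation of a Federer
density, a measure-theoretic area formula and Theorem~\ref{negl}. For
Carnot--Carath\'eodory distances there is another approach, due to Falbel and Jean
\cite{FJ} and to Ghezzi and Jean \cite{GJ}. They obtain a metric derivative of degree
$q$ from privileged coordinates and nilpotent approximation, and in \cite{GJ} its
integral is identified with the Hausdorff measure.

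We estimate the velocity of the curve instead of its coordinates. Dilations act
linearly on the velocity. When time is rescaled by $r^q$ and space by $\delta_{1/r}$,
the component of degree $j\le q$ is multiplied by $r^{q-j}$, so that only the component
of degree $q$ survives. This gives Proposition~\ref{key}, which holds whether or not
that component vanishes, and is uniform in both endpoints of the arc. Thanks to this
uniformity the measure can be computed directly from its definition, and negligibility
becomes a consequence of the computation. We need no coordinates, no induction on the
degree and no density theorem in metric spaces.

The ingredients have well known models. Dilated increments of horizontal curves are the
starting point of Pansu's differentiability theorem, see \cite{Pan} and
\cite[Proposition~10.3.6]{LD}, and rescaling the velocity is the usual way to blow up
such curves, see for instance \cite{MPV}. The passage from a two-sided H\"older bound
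to a measure in Proposition~\ref{measure} follows the pattern of
\cite[Section~3.2]{GJ}. What we add is the observation that this rescaling works in
every degree and replaces all the local analysis described above. No result of the
cited papers is used in the proofs.

Section~\ref{main} proves Theorems~\ref{negl} and~\ref{blow} and formula \eqref{areaS}.
Section~\ref{centers} adds the covering argument needed for \eqref{areaG}. As in
\cite{KM}, it follows that the Hausdorff dimension of $\Sigma$ equals $q$.

\section{Notation and elementary facts}\label{defs}

\subsection{Graded groups and velocities}

A graded group $\G$ is a connected, simply connected Lie group with Lie algebra
$H_1\oplus\cdots\oplus H_\iota$, where $[H_i,H_j]\subset H_{i+j}$ and $H_j=\{0\}$ for
$j>\iota$. We identify $\G$ with its Lie algebra by the exponential mapping, and denote
the group operation by $x\cdot y$. Then $0$ is the unit element, $x^{-1}=-x$, and
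$s\mapsto sv$ is the one-parameter subgroup generated by $v$. The dilation $\delta_r$
is the linear mapping that multiplies $H_j$ by $r^j$. It is a group automorphism. We
fix a Euclidean norm $|\cdot|$ on $\G=T_0\G$ and extend it to a left invariant
Riemannian metric $g$.

A homogeneous distance $d$ is a continuous, left invariant distance such that
$d(\delta_rx,\delta_ry)=r\,d(x,y)$. We set $\|x\|=d(0,x)$, and write $B_{x,r}$ and
$D_{x,r}$ for the open and the closed balls. The distance $d$ induces the usual
topology, because every $x\ne0$ is a dilate of a point of the Euclidean unit sphere, on
which $\|\cdot\|$ has a positive minimum. Since $\|{-v}\|=\|v\|$, homogeneity gives
\begin{equation}\label{line}
\|sv\|=|s|^{1/q}\,\|v\|\qquad\text{for }v\in H_q,\ s\in\R.
\end{equation}

The \emph{velocity} of a $C^1$ curve $c$ in $\G$ is
$\der c(s)=dl_{c(s)^{-1}}\dot c(s)\in T_0\G$, where $l_x$ is the left translation by
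$x$. Thus $|\der c|$ is the speed of $c$ with respect to $g$. The chain rule gives
\begin{equation}\label{rules}
\der(x\cdot c)=\der c,\qquad \der(\delta_rc)=\delta_r\der c,\qquad
\der(c_1\cdot c_2)=\Ad_{c_2^{-1}}\der c_1+\der c_2,
\end{equation}
where $x\in\G$ is fixed and $\Ad$ is the adjoint representation.

\subsection{Curves and their measures}

A \emph{chart} of $\Sigma$ is a $C^1$ embedding $\gamma$ of an open interval $I$ onto
an open subset of $\Sigma$, with $|\dot\gamma|_{\tilde g}=1$. Countably many charts
cover $\Sigma$, and in each of them $\tilde\mu_1$ corresponds to the Lebesgue measure
$\cL^1$.

\begin{Def}[Degree]
For $x=\gamma(t)$, let $\tau^j_\Sigma(x)$ be the component of $\der\gamma(t)$ in $H_j$.
It is determined up to a sign, which plays no role. We set
$d_\Sigma(x)=\max\{j:\tau^j_\Sigma(x)\ne0\}$. The degree of $\Sigma$ is
$q=\max_{x\in\Sigma}d_\Sigma(x)$.
\end{Def}

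In \cite{KM} the vector $\tau^j_\Sigma(x)$ is translated back to $x$. This changes
neither its length nor its metric factor.

\begin{Def}[Metric and spherical factors]\label{factors}
For $v\in H_q$ we set
\[
\theta(v)=\cH^1_{|\cdot|}(\R v\cap B_{0,1}),\qquad
\beta(v)=\sup_{z\in\G}\cH^1_{|\cdot|}(\R v\cap D_{z,1}),
\]
where $\cH^1_{|\cdot|}$ is the Euclidean length. In particular, $\theta(0)=\beta(0)=0$.
\end{Def}

For $v\ne0$, formula \eqref{line} shows that
\begin{equation}\label{theta}
\theta(v)=\frac{2|v|}{\|v\|^q}\qquad\text{and}\qquad
\theta(v)\le\beta(v)\le\frac{2^q|v|}{\|v\|^q}\,.
\end{equation}

The spherical measure is
\[
\cS^q(A)=\lim_{\eta\to0^+}\inf\Big\{\sum_i r_i^q:\
A\subset\bigcup_i D_{z_i,r_i},\ 0<r_i\le\eta\Big\}.
\]
For $A\subset\Sigma$, we define $\cS^q_\Sigma(A)$ in the same way, requiring that
$z_i\in\Sigma$. The Hausdorff measure $\cH^q$ uses arbitrary sets $E$ with the weight
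$(\diam E)^q$. These are Borel measures, and on subsets of $\Sigma$ they satisfy
\begin{equation}\label{compare}
2^{-q}\,\cH^q\le\cS^q\le\cS^q_\Sigma.
\end{equation}

We shall use Lebesgue's differentiation theorem on the line: a locally finite,
absolutely continuous Borel measure $\nu$ on an interval has density
$\lim_{h\to0^+}\nu([t-h,t+h])/(2h)$ at almost every $t$.

\section{Blow-up, measure and negligibility}\label{main}

From now on we fix a chart $\gamma:I\to\Sigma$ and put
$u_j=\tau^j_\Sigma\circ\gamma$. The functions $u_j:I\to H_j$ are continuous and
$\der\gamma=u_1+\cdots+u_q$.

\begin{Pro}\label{key}
Let $t\in I$, $v=u_q(t)$ and $\ep>0$. There is an open interval $J\subset I$ containing
$t$ such that, for all $a,b\in J$,
\begin{equation}\label{approx}
d\big(\gamma(a)^{-1}\cdot\gamma(b),\,(b-a)v\big)\le\ep\,|b-a|^{1/q},
\end{equation}
and therefore, by \eqref{line},
\begin{equation}\label{holder}
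(\|v\|-\ep)\,|b-a|^{1/q}\le d\big(\gamma(a),\gamma(b)\big)\le(\|v\|+\ep)\,|b-a|^{1/q}.
\end{equation}
\end{Pro}

\begin{proof}
For $a\ne b$, write $b-a=\sigma r^q$ with $r>0$ and $\sigma=\pm1$. Set $w=\sigma v$ and
\[
c(s)=\delta_{1/r}\Big(\gamma(a)^{-1}\cdot\gamma\big(a+s(b-a)\big)\Big),\qquad 0\le s\le1.
\]
By \eqref{rules},
\[
\der c(s)=\sigma\sum_{j=1}^q r^{q-j}\,u_j\big(a+s(b-a)\big),
\]
so $\max_s|\der c(s)-w|\to0$ as $a,b\to t$. The curve $s\mapsto c(s)\cdot(sw)^{-1}$
starts at $0$, and its velocity is
\[
\Ad_{sw}\der c(s)-w=\Ad_{sw}\big(\der c(s)-w\big).
\]
The operators $\Ad_{sv}$ with $|s|\le1$ are uniformly bounded, so the $g$-length of this
curve tends to zero. Hence its endpoint $c(1)\cdot w^{-1}$ tends to $0$. Since
$w=\pm v$ and $d$ is continuous, we get $d(c(1),w)\le\ep$ for all $a,b$ close enough to
$t$. Applying $\delta_r$ to both points gives \eqref{approx}.
\end{proof}

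\begin{proof}[Proof of Theorem~\ref{blow}]
We may assume that $x=\gamma(t)$. Then $v=u_q(t)\neq0$. Let $0<\ep<\|v\|$ and take $J$
from Proposition~\ref{key}. For small $r$ we have
$\Sigma\cap B_{x,r}\subset\gamma(J)$, and \eqref{holder} with $a=t$ places
$\gamma^{-1}(B_{x,r})$ between the two open intervals with center $t$ and lengths
$2r^q/(\|v\|\pm\ep)^q$. As $\ep$ is arbitrary, the limit in \eqref{density} exists and
equals $2/\|v\|^q$. By \eqref{theta}, this is $\theta(v)/|v|$.
\end{proof}

The same estimate computes the measure, with no distinction between points of
different degrees.

\begin{Pro}\label{measure}
For every Borel set $A\subset\Sigma$ we have
\begin{equation}\label{explicit}
\cS^q_\Sigma(A)=\frac12\int_A\|\tau^q_\Sigma\|^q\,d\tilde\mu_1.
\end{equation}
\end{Pro}

\begin{proof}
It suffices to show that the Borel measure $\nu(E)=\cS^q_\Sigma(\gamma(E))$ on $I$
equals $\frac12\|u_q\|^q\cL^1$. Take $t,v,\ep,J$ as in Proposition~\ref{key}, and let
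$C\subset J$ be a compact interval of positive length.

Cut $C$ into $N$ equal intervals. By \eqref{holder}, the image of each lies in the
closed ball centered at the image of its midpoint, with radius $r$ given by
$r^q=(\|v\|+\ep)^q\cL^1(C)/(2N)$. Letting $N\to\infty$, we get
\[
\nu(C)\le\tfrac12(\|v\|+\ep)^q\,\cL^1(C).
\]
In particular, $\nu$ is locally finite and absolutely continuous.

Now suppose that $\ep<\|v\|$. The compact set $\gamma(C)$ has positive distance from
$\Sigma\sm\gamma(J)$. Hence a ball of small radius $r$ that is centered on $\Sigma$ and
meets $\gamma(C)$ has its center in $\gamma(J)$. By \eqref{holder}, its preimage in $C$
has measure at most $2r^q/(\|v\|-\ep)^q$. Summing over a covering of $\gamma(C)$, we get
\[
\nu(C)\ge\tfrac12(\|v\|-\ep)^q\,\cL^1(C).
\]
Thus the density of $\nu$ at $t$ is $\frac12\|v\|^q$. When $v=0$, the upper bound alone
gives this conclusion.
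\end{proof}

\begin{proof}[Proof of Theorem~\ref{negl} and of \eqref{areaS}]
The integrand in \eqref{explicit} vanishes where $d_\Sigma<q$, so Theorem~\ref{negl}
follows from \eqref{compare}. Integrating $\theta(\tau^q_\Sigma)$ against the measure
\eqref{explicit} gives \eqref{areaS}, because $\frac12\theta(v)\|v\|^q=|v|$ for every
$v\in H_q$.
\end{proof}

\section{Balls with arbitrary centers}\label{centers}

A ball that is not centered on the curve may meet it in a disconnected set. We
therefore use \eqref{approx} in place of \eqref{holder}, and replace intervals by
copies of an almost largest section of a unit ball.

\begin{proof}[Proof of \eqref{areaG}]
By \eqref{compare} and \eqref{explicit}, the measure $\nu(E)=\cS^q(\gamma(E))$ on $I$ is
locally finite, absolutely continuous, and vanishes on $\{u_q=0\}$. Fix $t$ with
$v=u_q(t)\ne0$ and put $\kappa=\beta(v)/|v|$. It suffices to prove that $\nu$ has
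density $1/\kappa$ at $t$. Since $t$ is any point of the open set $\{u_q\ne0\}$, this
also shows that $\beta\circ u_q$ is a Borel function.

The compact sets $K(z,r)=\{s\in\R: sv\in D_{z,r}\}$ satisfy
$K(z,r)=r^qK(\delta_{1/r}z,1)$, hence
\begin{equation}\label{sections}
\sup_{z\in\G}\cL^1\big(K(z,r)\big)=\kappa\,r^q.
\end{equation}
Let $0<\ep<1$ and $\lambda=1+2\ep$. Proposition~\ref{key}, applied with $\ep\|v\|/2$,
gives an open interval $J\ni t$ such that, for all $a,b\in J$,
\begin{equation}\label{relative}
d\big(\gamma(a)^{-1}\cdot\gamma(b),(b-a)v\big)
\le\ep\min\big\{d(\gamma(a),\gamma(b)),\,\|(b-a)v\|\big\}.
\end{equation}
Let $C\subset J$ be a compact interval of positive length.

If $a,b\in C$ and $\gamma(a),\gamma(b)\in D_{y,r}$, then the right-hand side of
\eqref{relative} is at most $2\ep r$, so $b-a\in K(\gamma(a)^{-1}\cdot y,\lambda r)$.
Keeping $a$ fixed, we see from \eqref{sections} that the preimage of $D_{y,r}$ in $C$
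has measure at most $\kappa\lambda^qr^q$. Summing over a covering gives
\begin{equation}\label{lower}
\nu(C)\ge\frac{\cL^1(C)}{\lambda^q\,\kappa}\,.
\end{equation}

For the opposite estimate, choose $z$ so that $K=K(z,1)$ has measure greater than
$(1-\ep)\kappa$. After a left translation of $z$ by an element of $\R v$, we may assume
that $0\in K$. Then $\|sv\|\le2$ for $s\in K$, and \eqref{relative} with $b=a+r^qs$
yields
\begin{equation}\label{copy}
\gamma(a+r^qK)\subset D_{\gamma(a)\cdot\delta_rz,\,\lambda r}
\qquad\text{whenever }a+r^qK\subset J.
\end{equation}
Given $\eta>0$, the interior of $C$ is, up to a null set, a countable disjoint union of
sets $a_i+r_i^qK$ with $r_i\le\eta$. This is a case of Vitali's covering theorem, and it
can be seen directly. In any nonempty bounded open set, choose finitely many disjoint
short compact intervals that fill at least half of its measure, and remove from each
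the homothetic copy of $K$ with the same endpoints. What remains is open, and has lost
at least the fraction $\cL^1(K)/(2\diam K)$ of the measure, so iterating leaves a null
set.

By \eqref{copy} and the absolute continuity of $\nu$, balls of radii $\lambda r_i$ cover
$\gamma(C)$ up to an $\cS^q$-null set. Since $\sum_ir_i^q=\cL^1(C)/\cL^1(K)$ and $\eta$
is arbitrary, we obtain
\[
\nu(C)\le\frac{\lambda^q\,\cL^1(C)}{(1-\ep)\,\kappa}\,.
\]
As $\ep$ is arbitrary, this and \eqref{lower} show that the density of $\nu$ at $t$ is
$1/\kappa$.
\end{proof}

The factor $\beta$ in \eqref{areaG} cannot be replaced by $\theta$. In \cite{Mag15} this
is shown for the Carnot--Carath\'eodory distance of the Heisenberg group. Here is an
example that can be checked by hand.

\begin{Exa}\label{example}
Let $\G=\R^2$ be commutative, with $\delta_r(x,y)=(rx,r^2y)$. Define $\|(x,y)\|$ as the
least $r\ge0$ such that $|x|\le r$ and $|y|\le r^2+r|x|$. This function is continuous,
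symmetric, homogeneous and positive away from $0$. If $r\ge r'$ are its values at
$(x,y)$ and $(x',y')$, then $|x+x'|\le r+r'$ and
\[
|y+y'|\le r^2+r\big(|x+x'|+r'\big)+2r'^2\le(r+r')^2+(r+r')\,|x+x'|.
\]
So it defines a homogeneous distance, with closed unit ball
$\{|x|\le1,\ |y|\le1+|x|\}$. For $v=(0,1)$ we have $\theta(v)=2$ and $\beta(v)=4$. With
the Euclidean metric, the segment $\Sigma=\{0\}\times(0,1)$ has degree two and
$\cS^2(\Sigma)=1/4$. Therefore
\[
\int_\Sigma\theta(\tau^2_\Sigma)\,d\cS^2=\frac12,
\qquad\text{whereas}\qquad
\int_\Sigma|\tau^2_\Sigma|\,d\tilde\mu_1=1.
\]
\end{Exa}

\end{document}
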